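\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Eff}{\mathcal{E}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RMQ}{\mathrm{RMQ}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\institute{}

\title{The Effective Entropy of\\ Arbitrary Range Maximum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{range maximum queries (RMQ)} over an arbitrary family of ranges
on $n$ positions. Their \emph{effective entropy} is the number of bits needed
to answer every query without the input, and it has so far been worked out one
family at a time. We determine it for all families at once. Let $w(x)$ be one
plus the number of positions that come second in some range whose maximum is at
$x$, and let $W$ be the largest value of $\sum_x \log w(x)$ over all inputs.
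The effective entropy equals $W$ up to an additive $n\log(1+W/n)+O(n)$, and
this error term is best possible. For random inputs we give a formula that is
exact up to $n\log e$ bits. A single explicit encoding is asymptotically
optimal in both settings, up to $O(n)$ bits. On random inputs it can be built,
for every family, with only $O(n)$ comparisons more than the entropy. We also
give a worst-case construction that extends the optimal randomized algorithm
for set maxima.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the \emph{range maximum query} problem in its most
general form. We are given a set $X$ of $n$ \emph{positions} and a family $\R$
of non-empty subsets of $X$, called \emph{ranges}. The input is an array $A$
that assigns distinct real values to the positions. A query is a range
$R\in\R$, and its answer is $\RMQ(A,R)=\mathrm{argmax}_{x\in R}A(x)$. The
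ranges may be the intervals of a line, the rectangles of a matrix, the subsets
of a point set cut out by boxes or discs, or the paths of a tree. Sorted
top-$k$ queries are also covered: knowing the $k$ largest positions of $R$ in
order is the same as knowing the maxima of all non-empty sets obtained from $R$
by deleting fewer than $k$ positions.

We work in the \emph{encoding} model. The family $\R$ is fixed and known, and
we store just enough about $A$ to answer all queries. Two arrays are
\emph{equivalent} if they give the same answer to every query. Following Golin
et al.~\cite{Golin}, the \emph{effective entropy} $\Eff$ of $\R$ is the
logarithm\footnote{Logarithms and entropies are in base 2.} of the number of
equivalence classes. The \emph{expected effective entropy} $\Ent$ is the
Shannon entropy of the class of $A$ when the values are independent and uniform
in $(0,1)$. These quantities are the optimal worst-case and expected sizes of
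an encoding. They are also lower bounds on the number of comparisons needed to
construct one.

Storing all ranks gives $\Ent\le\Eff\le\log n!$, whereas for intervals the
Cartesian tree~\cite{Vuillemin} gives $\Eff\le 2n$. Golin et al.\ asked where
the rectangles of a matrix lie between these extremes. We ask which property of
a family of ranges decides this in general.

\paragraph{Previous Work.}
For random inputs, Golin et al.~\cite{Golin} gave encodings of about $1.736n$
bits for intervals and $\Theta(n)$ bits for the rectangles of a matrix with $n$
cells. In the worst case, a matrix whose shorter side is $m$ needs
$\Omega(n\log m)$ bits~\cite{BDR}. The matching upper bound was left open
in~\cite{Golin} and proved by Brodal, Brodnik and Davoodi~\cite{BBD}.
Gawrychowski, G\'orkiewicz and Satti~\cite{GGS} recently came close to this
space with fast queries. Other arguments deal with top-$k$ queries on
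intervals~\cite{GN} and on matrices~\cite{JS}, and with planar point
sets~\cite{FMR}. Each of them uses the geometry of the family at hand.

For arbitrary families there is a counting bound of Fredman, reported
in~\cite{GYY}. The number of ranges won by each position determines all
answers, so $\Eff\le\log\binom{|\R|+n-1}{n-1}$. This is weak when ranges are
numerous: for intervals it gives only $O(n\log n)$. If all ranges have size
two, the classes are the acyclic orientations of a graph, and
$\Eff=\sum_x\log(1+\deg x)\pm O(n)$~\cite{KS,MT}. Sums of logarithms likewise
estimate the logarithm of the number of linear extensions of a partial
order~\cite{HHIRTT,KK}. We know of no earlier estimate of $\Eff$ that is tight
for all families.

Computing all the answers is the \emph{set maxima} problem of Graham, Yao and
Yao~\cite{GYY}. Goddard, Kenyon, King and Schulman~\cite{GKKS} solve it with
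$O(n\log(2+|\R|/n))$ expected comparisons, in line with Fredman's bound.
See~\cite{DetSM} for recent progress on deterministic algorithms.

\subsubsection{Our Results.}
We express the entropy through three quantities attached to a position $x$ of
an array $A$. Say that $x$ \emph{wins} $R$ if $x=\RMQ(A,R)$.
\begin{itemize}
\item A \emph{runner-up} of $x$ is a position that holds the second largest
value in some range won by $x$. We write $w_A(x)$ for one plus the number of
runners-up of $x$.
\item The \emph{region} $\Reg_A(x)$ consists of $x$ and all positions of the
ranges that $x$ wins, as in~\cite{Golin}. Its size is $\rho_A(x)$. Clearly
$w_A(x)\le\rho_A(x)$.
\item If all values are in $(0,1)$, the \emph{window} of $x$ is the interval of
values in $(0,1)$ to which $A(x)$ alone can be changed without changing any
answer. Its length is $\lambda_A(x)$.
\end{itemize}
With maxima taken over all arrays and expectations over a random array, put
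\begin{align*}
W&=\max_A\sum_x\log w_A(x), & P&=\max_A\sum_x(w_A(x)-1),\\
G&=\sum_x\Ex\log\rho_A(x), & \Lambda&=\sum_x\Ex\log(1/\lambda_A(x)).
\end{align*}

\paragraph{Random Inputs.}
For every family, $\Lambda-n\log e\le\Ent\le\Lambda$
(Theorem~\ref{thm:windows}). Moreover, $\Ent$ is within $n\log(1+G/n)+O(n)$ of
$G$ (Theorem~\ref{thm:regions}). For intervals, $\rho_A(x)$ is a subtree size
in the Cartesian tree, so this extends the one-dimensional formula
of~\cite{Golin} to all families.

\paragraph{Worst-Case Inputs.}
Our main result (Theorem~\ref{thm:main}) is that, for every family,
\[
|\Eff-W|\;\le\; n\log(1+W/n)+n\log e .
\]
Thus $n+\Eff=\Theta(n+W)$ always, and $\Eff=(1+o(1))W$ whenever
$W/n\to\infty$. In particular, $O(n)$ bits suffice exactly when the geometric
mean of the numbers $w_A(x)$ is bounded. A tight lower bound can always be
proved by exhibiting \emph{one} array. A tight upper bound needs no new
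encoding, because the same one works for all families. Here are two
applications.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
queries & worst-case values & random values\\
\hline
rectangles on $n$ random points & $\frac12 n\log n\pm O(n\log\log n)$ & $n\log\log n\pm O(n)$\\
\hline
top-$k$ in intervals of $t$ orderings & $n\log(tk)\pm O(n)$ & $n\log(tk)\pm O(n)$\\
\hline
\end{tabular}
\end{center}
The lower bounds in the second row assume that the orderings are sufficiently
different (Corollary~\ref{cor:orderings}). The upper bound of~\cite{BBD} also
follows in a few lines.

\paragraph{Constructing the Encoding.}
\begin{enumerate}
\item On random inputs, one algorithm finds all answers with $\Ent+O(n)$
expected comparisons for every family (Theorem~\ref{thm:lazy}). This is optimal
up to the additive term. It holds for all greedy problems over a submodular
function. For instance, $O(n)$ expected comparisons find the maximum-weight
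basis of any matroid with random weights.
\item On every input, $O(n\log(2+P/n))$ expected comparisons suffice
(Theorem~\ref{thm:worstalg}). Since $P\le|\R|$, this contains the bound
of~\cite{GKKS}. It is optimal for both rows of the table.
\end{enumerate}
Section~\ref{sec:random} presents the encoding and treats random inputs,
Section~\ref{sec:worst} treats the worst case, and Section~\ref{sec:algorithms}
contains the algorithms.

\section{Random Input}
\label{sec:random}

We begin with the encoding that is used throughout the paper
(Lemma~\ref{lem:encoding}). We then estimate $\Ent$ by windows
(Theorem~\ref{thm:windows}) and by regions (Theorem~\ref{thm:regions}), and
apply the estimates to geometric ranges.

\subsection{The encoding.}

Like Fredman, we store one number for each position, but we count runners-up
and not ranges. Equivalent arrays may have different runners-up, so we first
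choose a representative of the class.

\begin{lemma}
\label{lem:encoding}
Every equivalence class contains an array $A'$ that one fixed decoder recovers
from $\R$ and the vector $(w_{A'}(x))_{x\in X}$. Computing this vector from the
answers, and decoding it, take time polynomial in $n$ and $|\R|$.
\end{lemma}

\begin{proof}
Regions depend only on the class; fix an array $A$ in it. We list the positions
as $x_1,\ldots,x_n$, writing $L_i=\{x_1,\ldots,x_i\}$. A position $x\notin L_i$
is \emph{ready} at step $i$ if $\Reg_A(x)\setminus\{x\}\subseteq L_i$. The
position of least value outside $L_i$ is always ready. Let $x_{i+1}$ be the
first ready position in a fixed numbering of $X$, and put $A'(x_i)=i$. The
winner of a range is listed after all its other positions, so $A'$ is
equivalent to $A$.

Suppose the decoder knows $x_1,\ldots,x_i$, and let $x\notin L_i$. The decoder
considers the ranges $R\ni x$ for which $R\setminus\{x\}$ is a non-empty subset
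of $L_i$, and collects the last listed position of each such $R\setminus\{x\}$.
Since $L_i$ holds the $i$ smallest values of $A'$, the collected positions are
exactly the runners-up of $x$ in $A'$ that lie in $L_i$. For the same reason,
$x$ is ready if and only if all its runners-up in $A'$ lie in $L_i$. Hence $x$
is ready if and only if $w_{A'}(x)-1$ distinct positions were collected. The
decoder therefore knows all ready positions, and so it knows $x_{i+1}$.
\qed
\end{proof}

To write the vector down, let $b(x)=\lfloor\log w_{A'}(x)\rfloor$ and
$T=\sum_x b(x)$.\begin{enumerate}
\item Write $T$, using $O(\log n)$ bits.
\item Write the index of $(b(x))_{x\in X}$ among the at most $\binom{T+n}{n}$
sequences with sum $T$.
\item Write each $w_{A'}(x)$ in binary without its leading one.
\end{enumerate}
This takes at most $T+n\log(1+T/n)+n\log e+O(\log n)$ bits. We have $T\le W$.
Since $w_{A'}(x)\le\rho_{A'}(x)=\rho_A(x)$, we also have $\Ex T\le G$ on a
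random input.

\subsection{Windows and regions.}

The \emph{order polytope} of a partial order $\prec$ on $X$ is the set of
$A\in[0,1]^X$ with $A(y)\le A(x)$ whenever $y\prec x$. Up to ties, which have
probability zero, each class meets the unit cube in an order polytope. Its
partial order is generated by the relations $y\prec x$ for
$y\in\Reg_A(x)\setminus\{x\}$. The window of $x$ has endpoints
\[
\max(\{0\}\cup\{A(y):y\prec x\})\quad\text{and}\quad
\min(\{1\}\cup\{A(y):y\succ x\}).
\]
Let $g_A(x)$ be the distance from $A(x)$ to the lower endpoint. Given the class
and all other values, $A(x)$ is uniform in its window. Hence, even conditionally
on the class,
\begin{equation}
\label{eq:gap}
\Ex\log g_A(x)=\Ex\log\lambda_A(x)-\log e .
\end{equation}

We use a theorem of Stanley~\cite{Stanley}: the map $A\mapsto g_A$ is a
volume-preserving bijection from the order polytope onto the \emph{chain
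polytope}. The latter is the set of $g\ge0$ whose sum over every chain is at
most~$1$. The next proof is in the spirit of Kahn and Kim's estimate of the
volume of this polytope~\cite{KK}.

\begin{theorem}
\label{thm:windows}
For every family of ranges, $\Lambda-n\log e\le\Ent\le\Lambda$. The same holds
for any partition of the unit cube into order polytopes, with windows defined
as above.
\end{theorem}

\begin{proof}
$\Ent$ is the expected value of $-\log\vol Q$, where $Q$ is the polytope that
contains $A$. Fix $Q$, let $A$ be uniform in $Q$, and write $h$ for
differential entropy. By the chain rule, and because conditioning does not
increase entropy,
\[
\log\vol Q=h(A)\ge\sum_x h\bigl(A(x)\bigm| A(y),\ y\ne x\bigr)
=\sum_x\Ex\log\lambda_A(x).
\]
Averaging over $Q$ gives $\Ent\le\Lambda$.

By Stanley's theorem, $g=g_A$ is uniform in the chain polytope, and
$\log\vol Q=h(g)\le\sum_x h(g(x))$. The chain polytope is convex, so the
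density of $g(x)$ and its tail function are log-concave~\cite{Prekopa}. The
polytope is also closed under lowering a coordinate towards zero, so the
density is non-increasing. Let $c$ be its value at $0$.

The natural logarithm of the tail is concave with slope $-c$ at $0$. Thus
$\Pr[g(x)>t]\le e^{-ct}$ and $\Ex g(x)\le1/c$. The exponential distribution has
the largest entropy for a given mean, so $h(g(x))\le\log(e/c)$. On the other
hand, a density bounded by $c$ has $\Ex\log g(x)\ge\log(1/(ec))$. Together with
(\ref{eq:gap}), this gives
\[
h(g(x))\le\Ex\log g(x)+2\log e=\Ex\log\lambda_A(x)+\log e .
\]
Summing over $x$ and averaging over $Q$ gives $\Ent\ge\Lambda-n\log e$.
\qed
\end{proof}

Regions are usually easier to compute with than windows.

\begin{theorem}
\label{thm:regions}
For every family of ranges,
\[
G-n\log e\;\le\;\Ent\;\le\;G+n\log(1+G/n)+n\log e .
\]
The encoding of Lemma~\ref{lem:encoding} meets the upper bound in expectation,
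up to $O(\log n)$ bits.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:encoding}, $\Ent$ is at most the entropy of the vector
$w_{A'}$, and hence at most $\Ex T$ plus the sum of the entropies of the
$b(x)$. A non-negative integer with mean $\mu$ has entropy at most
$\log(e(1+\mu))$. The upper bound follows from $\Ex T\le G$ and concavity. The
claim about the encoding follows in the same way from its length.

For the lower bound, condition on $A(x)=u$ and on the set of positions with
larger values. This fixes the region of $x$. Its other $\rho_A(x)-1$ values are
independent and uniform in $(0,u)$. The lower endpoint of the window is their
maximum, or $0$ if there are none. So $g_A(x)$ has conditional mean
$u/\rho_A(x)$, and Jensen's inequality gives
\[
\Ex\log\frac1{g_A(x)}\ge\Ex\log\rho_A(x)+\Ex\log\frac1{A(x)}
=\Ex\log\rho_A(x)+\log e .
\]
By (\ref{eq:gap}) we get $\Lambda\ge G$. Now apply Theorem~\ref{thm:windows}.
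\qed
\end{proof}

We will twice use the following consequence. Suppose that $\{x,y\}$ is a range
for $D$ different positions $y\ne x$. Then $\rho_A(x)$ is at least the rank,
from the bottom, of $A(x)$ among $D+1$ random values. Therefore
\begin{equation}
\label{eq:rank}
\Ex\log\rho_A(x)\ge\frac{\log (D+1)!}{D+1}\ge\log\frac{D+1}{e}.
\end{equation}

\subsection{Geometric ranges.}

The \emph{Delaunay graph} of $Y\subseteq X$ joins $x$ and $y$ if some range
meets $Y$ in exactly $\{x,y\}$.

\begin{lemma}
\label{lem:delaunay}
Let $\delta\ge1$. Suppose that for every $s$, the Delaunay graph of a uniformly
random $s$-subset of $X$ has expected average degree at most $\delta$. Then
$\Ent\le n\log\delta+O(n)$. If $\R$ is itself random, the same holds with both
hypothesis and conclusion averaged over $\R$.
\end{lemma}

\begin{proof}
Let $x$ hold the $t$-th largest value. A smaller position $y$ is in the region
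of $x$ if and only if $x$ and $y$ are adjacent in the Delaunay graph of $y$ and
the top $t$ positions. This is a random pair in a random $(t+1)$-subset. Hence
$\Ex\rho_A(x)\le1+\delta(n-t)/t\le\delta n/t$.

Put $j=\lfloor\log(n/t)\rfloor$ and $\mu_j=\delta2^{j+1}$. We code the pair
$(j,w)$, where $w=w_{A'}(x)\le\rho_A(x)$, with respect to the distribution
$2^{-j-1}\mu_j^{-1}(1-1/\mu_j)^{w-1}$. The expected cost is at most
\[
j+1+\log\mu_j+2\,\Ex\rho_A(x)/\mu_j\le\log\delta+2j+4 .
\]
The values of $j$ sum to $O(n)$ over all $t$, and the pairs determine the
class.
\qed
\end{proof}

\begin{corollary}
\label{cor:geometric}
The expected effective entropy is
\begin{itemize}
\item[(a)] $O(dn)$ for boxes in a $d$-dimensional array with $n$ cells;
\item[(b)] $O(n)$ for discs on any $n$ points in the plane;
\item[(c)] $n\log\log n\pm O(n)$ for axis-parallel rectangles on $n$
independent uniform points in the unit square, on average over the points.
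\end{itemize}
\end{corollary}

\begin{proof}
(a) If $y$ is in the region of $x$, then $x$ wins the box spanned by $x$ and
$y$. Given $A(x)=u$, this has probability at most $u^{\|x-y\|_1}$. The sum over
$y$ is at most $(2/(1-u))^d$, so $\Ex\log\rho_A(x)=O(d)$. Apply
Theorem~\ref{thm:regions}.

(b) Delaunay graphs for discs are planar. Apply Lemma~\ref{lem:delaunay} with
$\delta=6$.

(c) Suppose that a quadrant of $x$ contains $k$ points. The number $M$ of them
that span an empty rectangle with $x$ is distributed as the number of records
of a random permutation of length $k$. It is a sum of independent indicators
with mean $\mu=1+\frac12+\cdots+\frac1k$. So Lemma~\ref{lem:delaunay} applies
with $\delta=O(\log n)$.

For the lower bound, take a quadrant with $k\ge(n-1)/4$. By Chebyshev's
inequality, $M\ge\mu/2$ with probability at least $1-4/\mu$. Hence
$\Ex\log(M+1)\ge\log\log n-O(1)$. Apply (\ref{eq:rank}) and
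Theorem~\ref{thm:regions}.
\qed
\end{proof}

\section{Worst-Case Input}
\label{sec:worst}

Regions do not govern the worst case. For intervals, a sorted array has
$\sum_x\log\rho_A(x)=\log n!$, although $\Eff\le2n$. In this section we show
that runners-up do (Theorem~\ref{thm:main}), and that our error term is needed
(Proposition~\ref{prop:tight}). We then give applications.

\subsection{The general bound.}

\begin{theorem}
\label{thm:main}
For every family of ranges,
\[
W-n\log(1+W/n)-n\;\le\;\Eff\;\le\;W+n\log(1+W/n)+n\log e .
\]
The encoding of Lemma~\ref{lem:encoding} meets the upper bound up to
$O(\log n)$ bits. Furthermore, $\Eff\le n\log(1+P/n)+n\log e$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} By Lemma~\ref{lem:encoding}, distinct classes have
distinct vectors $w_{A'}$. There are at most $\binom{\lfloor W\rfloor+n}{n}$
choices for the numbers $b(x)$, and at most $2^W$ vectors for each choice. This
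gives the first upper bound, and $T\le W$ gives the claim about the encoding.
The entries of $w_{A'}$ also sum to at most $P+n$, so there are at most
$\binom{P+n}{n}$ vectors. This gives the last claim.

\medskip\noindent\emph{Lower bound.} Fix an array $A$ that attains $W$, and a
set $F\subseteq X$. For $x\notin F$, let $f(x)$ be one plus the number of
runners-up of $x$ that lie in $F$. We claim that
\begin{equation}
\label{eq:lowering}
\Eff\ge\sum_{x\notin F}\log f(x).
\end{equation}
Choose any numbers $j_x\in\{0,\ldots,f(x)-1\}$ for $x\notin F$. Build an array
$B$ with distinct values that agrees with $A$ on $F$, as follows. Each
$x\notin F$ gets a value $B(x)\le A(x)$ that exceeds the values of exactly
$j_x$ of its runners-up in $F$.

Let $y\in F$ be a runner-up of $x\notin F$ in $A$, and let $R$ be a range whose
top two positions in $A$ are $x$ and $y$. No value has increased, so every
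other $z\in R$ has $B(z)\le A(z)<A(y)=B(y)$. Thus $\RMQ(B,R)$ is $x$ or $y$,
and it tells us whether $B(x)>B(y)$. The answers for $B$ therefore determine
every $j_x$, which proves (\ref{eq:lowering}).

Now put each position in $F$ independently with probability $p$. Given
$x\notin F$, the number $f(x)-1$ is binomial with parameters $w_A(x)-1$ and
$p$. Hence
\[
\Ex\frac1{f(x)}=\frac{1-(1-p)^{w_A(x)}}{p\,w_A(x)}\le\frac1{p\,w_A(x)},
\]
and $\Ex\log f(x)\ge\log(p\,w_A(x))$ by Jensen's inequality. Taking
expectations in (\ref{eq:lowering}),
\[
\Eff\ge(1-p)(W+n\log p)\ge W-pW+n\log p .
\]
With $p=1/(1+W/n)$ we have $pW\le n$, and the bound follows.
\qed
\end{proof}

\begin{proposition}
\label{prop:tight}
For every $n\ge2$ there is a family with $W=\log n!$ and
$\Eff\le W-n\log(1+W/n)+O(n)$.
\end{proposition}

\begin{proof}
Let $X=\{1,\ldots,n\}$, with ranges $\{1,\ldots,y\}\cup\{x\}$ for all $y<x$.
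The increasing array has $w_A(x)=x$. No array does better, as the $i$-th
smallest value has at most $i-1$ runners-up. So $W=\log n!$.

The answers are determined by the set of prefix maxima and, for every other
position, the number of prefix maxima with smaller values. With $k$ prefix
maxima, this leaves at most $\binom nk k^{n-k}$ possibilities. Writing $k=n/z$,
\[
(n-k)\log k\le n\log n-n\left(\log z+\frac{\log n}{z}\right)+O(n).
\]
The bracket is at least $\log\log n$ for all $z\ge1$, because $r\ge\log r$ for
$r=(\log n)/z$. Hence $\Eff\le n\log n-n\log\log n+O(n)$.
\qed
\end{proof}

\subsection{Applications.}

Upper bounds now reduce to counting pairs, which is easiest from the side of
the runner-up. Consider the rectangles of a matrix with $m\ge2$ rows and $n$
cells. If $y$ is a runner-up of $x$, then the rectangle they span contains no
value above $A(y)$ other than $A(x)$. For a fixed $y$, this leaves at most two
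choices for $x$ in each row. So $P\le2mn$ and $\Eff=O(n\log m)$, which is the
theorem of~\cite{BBD}.

Next, suppose that the same values are indexed in $t$ different orders, as when
a table has several keys. Separate encodings take $\Omega(tn)$ bits even for
$k=1$. A joint encoding depends on $t$ only logarithmically.

\begin{corollary}
\label{cor:orderings}
Given $t$ linear orders on $X$, sorted top-$k$ queries on all intervals of all
the orders have $\Eff\le n\log(tk)+O(n)$. Suppose that each position has
$\Omega(tk)$ other positions within distance $k$ in at least one order. Then
$\Eff\ge\Ent\ge n\log(tk)-O(n)$.
\end{corollary}

\begin{proof}
The ranges are the intervals with fewer than $k$ positions deleted. If $y$ is a
runner-up of $x$, then in some order fewer than $k$ positions between them have
values above $A(y)$. So $x$ is one of the $k$ nearest larger values on one side
of $y$ in that order. Thus $P\le2tkn$, and Theorem~\ref{thm:main} applies.

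Two positions within distance $k$ in some order form a range. The lower bound
follows from (\ref{eq:rank}) and Theorem~\ref{thm:regions}.
\qed
\end{proof}

The last application uses both sides of Theorem~\ref{thm:main}. It should be
compared with Corollary~\ref{cor:geometric}(c).

\begin{corollary}
\label{cor:points}
For axis-parallel rectangles on $n$ independent uniform points in the unit
square, the average of $\Eff$ over the points is
$\frac12n\log n\pm O(n\log\log n)$.
\end{corollary}

\begin{proof}
Fix $y$ and one of its quadrants, and consider the points of that quadrant of
which $y$ is a runner-up. None of them lies in the rectangle spanned by $y$ and
another, so they form a monotone sequence. The longest monotone sequence has
expected length $O(\sqrt n)$~\cite{Hammersley}. Hence $\Ex P=O(n^{3/2})$, and
the upper bound follows from Theorem~\ref{thm:main} by concavity.

For the lower bound we exhibit one array. Let $n$ be large and $\eta=1/\log n$.
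Cut the square into diagonal strips $j\eta\le z_1+z_2<(j+1)\eta$. Let $\tau(z)$
be the fractional part of $(z_1+z_2)/\eta$, and put
\[
A(z)=\begin{cases}-\tau(z)&\text{if }\tau(z)<1-\eta,\\
-(1-\tau(z))/\eta&\text{otherwise.}\end{cases}
\]
With probability $1-O(\eta)$, a point $x$ has $\tau(x)\le1-2\eta$ and both
coordinates at most $1-\eta$. Fix such an $x$. Within its strip and its
north-east quadrant, define
\begin{align*}
\Delta&=\{z:\tau(x)<\tau(z)\le\tau(x)+n^{-1/2}\},\\
\Gamma&=\{z:\tau(x)<(1-\tau(z))/\eta<\tau(x)+n^{-1/2}\}.
\end{align*}
The triangle $\Delta$ has area $\eta^2/(2n)$. The band $\Gamma$ lies in the
square and has $\tau>1-\eta$ throughout. Measured in $z_1+z_2$, it has width
$\eta^2/\sqrt n$ and is at least $\eta^2$ away from $x$. So its area is at
least $\eta^4/\sqrt n$. With probability $1-O(\eta)$, therefore, $\Delta$
contains no point and $\Gamma$ contains at least $\eta^4\sqrt n/2$ points.

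In that case let $y$ be a point in $\Gamma$, so that
$A(x)-n^{-1/2}<A(y)<A(x)$. Any third point $z$ in the rectangle spanned by $x$
and $y$ lies in the same strip and has $\tau(x)<\tau(z)<\tau(y)$. If
$\tau(z)<1-\eta$, then $A(z)<A(x)-n^{-1/2}$ because $\Delta$ is empty.
Otherwise $A(z)<A(y)$ because $\tau(z)<\tau(y)$. So $y$ is a runner-up of $x$,
and
\[
\Ex W\ge(1-O(\eta))\,n\log(\eta^4\sqrt n/2)=\tfrac12n\log n-O(n\log\log n).
\]
Since $W\le n\log n$, Theorem~\ref{thm:main} loses only another
$O(n\log\log n)$.
\qed
\end{proof}

\section{Algorithms for Constructing the Encoding}
\label{sec:algorithms}

The encoding is a function of the answers, so it remains to find these. Our
algorithms are randomized and always correct, and we count only comparisons
between values.

\subsection{Random inputs.}

Here a more general setting costs nothing extra. Let $f$ be a known submodular
function on the subsets of $X$, and write $f(x\mid U)=f(U\cup\{x\})-f(U)$. The
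\emph{greedy vector} of $A$ is
\[
v_A(x)=f\bigl(x\bigm|\{y:A(y)>A(x)\}\bigr).
\]
If $f$ is the rank function of a matroid, $v_A$ is the indicator of the
maximum-weight basis.

If $f(U)$ is the number of ranges that meet $U$, then $v_A(x)$ is the number of
ranges won by $x$, and $v_A$ carries the same information as the answers. This
is Fredman's observation. Indeed, $v_A=v_B$ implies
$\sum_R A(\RMQ(A,R))=\sum_R A(\RMQ(B,R))$. Each term on the left is at least
the corresponding term on the right, so the answers agree.

By Edmonds's theorem~\cite{Edmonds}, $v_A$ maximizes $\langle A,v\rangle$ over
the base polytope of $f$. It is the only maximizer when the values are
distinct. So, up to ties, the arrays in the unit cube with a given greedy
vector form a convex set. This set is a union of the simplices that correspond
to total orders, and hence it is an order polytope.
Theorem~\ref{thm:windows} therefore applies, with $\Ent$ the entropy of $v_A$.

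The algorithm is a quicksort that drops a position as soon as it stops
mattering. Such pruning is familiar from multiple selection~\cite{KMMS} and
from Filter-Kruskal~\cite{OSS}. Our contribution is the analysis for an
arbitrary $f$.

\begin{theorem}
\label{thm:lazy}
For every submodular $f$, and in particular for every family of ranges, the
answer for a random input can be found with $\Ent+O(n)$ expected comparisons.
Every algorithm needs at least $\Ent$.
\end{theorem}

\begin{proof}
The lower bound holds because, for any fixed choice of random bits, the
outcomes of the comparisons form a prefix code that determines the answer.

The procedure $\mathrm{Solve}(U,B)$ computes the greedy vector of the function
$C\mapsto f(U\cup C)$ on a block $B$. We start with
$\mathrm{Solve}(\emptyset,X)$.
\begin{enumerate}
\item Call $x\in B$ \emph{settled} if
$f(x\mid U)=f(x\mid U\cup B\setminus\{x\})$. Output this number for each
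settled $x$, and remove $x$ from $B$. Let $N$ be the number of positions left,
and stop if $N=0$.
\item Let $s$ be the largest odd integer that is at most $\sqrt N$. Choose as
pivot $p$ the median of a uniformly random $s$-subset of $B$. Split
$B\setminus\{p\}$ into the positions $B^+$ above $p$ and the positions $B^-$
below it.
\item Output $v_A(p)=f(p\mid U\cup B^+)$. Call $\mathrm{Solve}(U,B^+)$ and
$\mathrm{Solve}(U\cup B^+\cup\{p\},B^-)$.
\end{enumerate}
By submodularity, a settled $x$ has the same marginal value given $U$ and any
subset of $B\setminus\{x\}$. It does not affect the others either, since
\[
f(y\mid C\cup\{x\})-f(y\mid C)=f(x\mid C\cup\{y\})-f(x\mid C).
\]
So the procedure is correct, and the positions left after step~1 are still
unsettled. In particular $N\ne1$. With a linear-time median algorithm, a call
makes $N+O(\sqrt N)$ comparisons.

\paragraph{The gain of a call.}
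Each call has a value interval $I$, bounded by earlier pivots or by $0$ and
$1$. Condition on the earlier pivots, their values and the earlier splits, but
not on the samples. The rank of each pivot in its block is independent of the
values in the block. By induction, the values in $B$ are independent and
uniform in $I$.

For $x\in B\setminus\{p\}$, let $I_x$ be the part of $I$ on the same side of
$A(p)$ as $A(x)$. The \emph{gain} of $x$ in this call is
$\min\{2,\log(|I|/|I_x|)\}$.

Let $u$ be the fraction of $I$ below $A(p)$, and let $q=|B^-|/(N-1)$. As the
median of $s$ uniform values, $u$ has mean $\frac12$ and variance
$1/(4(s+2))$. Given $u$, each position outside the sample falls in $B^-$
independently with probability $u$. Hence $\Ex(q-\frac12)^2=O(1/s)$ and
$\Pr[u\notin[\frac14,\frac34]]=O(1/s)$. When $u\in[\frac14,\frac34]$, the total
gain is
\[
(N-1)\Bigl(q\log\frac1u+(1-q)\log\frac1{1-u}\Bigr)
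\ge(N-1)\bigl(1-4(q-\tfrac12)^2\bigr).
\]
Here we used that the bracket on the left is at least the binary entropy of
$q$, which is at least $4q(1-q)$. So the expected gain of the call is at least
$N-O(\sqrt N)$. Its expected cost is thus at most its expected gain plus
$O(\sqrt N)$.

\paragraph{The total gain.}
Let $\mu(x)$ be the distance from $A(x)$ to the nearer endpoint of its window.
Suppose that $x$ is unsettled in a call with interval $I$. Moving $A(x)$ from
the top of $I$ to the bottom keeps all earlier splits valid and changes
$v_A(x)$. So $I$ contains an endpoint of the window, and $|I|\ge\mu(x)$.

The intervals of the calls in which $x$ is unsettled are nested. By
telescoping, the gains of $x$ in all but the last of these calls sum to at most
$\log(1/\mu(x))$. The last gain is at most $2$. Since $A(x)$ is uniform in its
window, $\Ex\log(1/\mu(x))=\Ex\log(1/\lambda_A(x))+\log(2e)$. The expected
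total gain is therefore at most $\Lambda+O(n)$. By Theorem~\ref{thm:windows},
this is at most $\Ent+O(n)$.

\paragraph{The overhead.}
It remains to show that the numbers $\sqrt N$ have expected sum $O(n)$ over all
calls. Since $\Ex(q-\frac12)^2\to0$ as $N$ grows, there is a constant $N_0\ge1$
such that $\Ex[\sqrt{|B^+|}+\sqrt{|B^-|}]\ge\frac65\sqrt N$ for all $N\ge N_0$.
Put $a=6\sqrt{N_0}$ and $\phi(N)=aN-5\sqrt N$, which is increasing on the
non-negative integers.

We show by induction that a call with $N$ unsettled positions contributes,
together with its descendants, at most $\phi(N)$ in expectation. For
$N\ge N_0$ the contribution is at most $\sqrt N+a(N-1)-6\sqrt N\le\phi(N)$. For
$1\le N<N_0$ it is at most $\sqrt N+a(N-1)\le\phi(N)$.
\qed
\end{proof}

A matroid has at most $2^n$ bases, so in that case the bound is $O(n)$.

\subsection{Worst-case inputs.}

We use the following result of Goddard et al.~\cite{GKKS} as a subroutine.

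\begin{theorem}[\cite{GKKS}]
\label{thm:gkks}
The maxima (or minima) of any $m$ subsets of an $n$-element set can be found
with $O(n\log(2+m/n))$ expected comparisons.
\end{theorem}

In particular, any $m$ pairs can be compared within this bound. We first extend
this to arbitrarily many pairs, provided that their outcomes are predicted with
few errors. In a directed graph on positions, call an arc $x\to y$ \emph{wrong}
if $A(x)>A(y)$.

\begin{lemma}
\label{lem:correct}
If a directed graph on $n$ positions has $V$ wrong arcs, they can all be found
with $O(n\log(2+V/n))$ expected comparisons. The number $V$ need not be known.
\end{lemma}

\begin{proof}
Suppose that $n'$ vertices remain. A \emph{trial} with parameter $d\ge2$ does
the following for all vertices $x$ simultaneously.
\begin{enumerate}
\item Draw $6d^2$ subsets of the out-neighbours of $x$, each neighbour being
included independently with probability $1/d$. Find the set $M(x)$ of the
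minima of the non-empty subsets.
\item Find the minimum $\tau(x)$ of the out-neighbours outside $M(x)$, if there
are any.
\item Compare $x$ with $\tau(x)$ and with all of $M(x)$.
\end{enumerate}
If $x$ is below $\tau(x)$, or $\tau(x)$ does not exist, all arcs out of $x$ are
now decided. The trial treats in-neighbours symmetrically, using maxima. By
Theorem~\ref{thm:gkks}, its expected cost is $O(n'\log d)$.

Suppose that $x$ is incident to at most $d$ wrong arcs. Its wrong out-arcs lead
to its lowest out-neighbours. Each of these is the minimum of a given subset
with probability at least $\frac1d(1-\frac1d)^{d-1}\ge\frac1{ed}$. So all of
them lie in $M(x)$, except with probability at most $de^{-2d}$. The same holds
for in-arcs. Thus all arcs at $x$ are decided, except with probability at most
$4e^{-4}<0.075$.

If $d\ge16V/n'$, at most $n'/8$ vertices are incident to more than $d$ wrong
arcs. The expected number of vertices with an undecided arc is then at most
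$n'/5$. With probability at least $3/5$ it is at most $n'/2$, and in that case
we call the trial successful.

We run independent trials with $d=2,4,16,256,\ldots$ until one succeeds, and
then delete the vertices whose arcs are all decided. The cost bound doubles
from one trial to the next. Once $d\ge16V/n'$, each trial fails with
probability at most $2/5$. So this phase has expected cost
$O(n'\log(2+V/n'))$, a bound that is increasing in $n'$. Summing it over the
phases, with $n'\le n/2^i$ in phase $i=0,1,\ldots$, gives the claim.
\qed
\end{proof}

The algorithm samples positions, as in~\cite{GKKS}. Its analysis is an argument
of the kind introduced by Clarkson and Shor~\cite{CS}.

\begin{theorem}
\label{thm:worstalg}
For every family of ranges and every input, all answers can be found with
$O(n\log(2+P/n))$ expected comparisons.
\end{theorem}

\begin{proof}
Let $X_0=X$. Obtain $X_{i+1}$ from $X_i$ by keeping each position independently
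with probability $1/2$, until none is left. Working backwards, suppose that we
know the maximum $\theta(R)$ of $R\cap X_{i+1}$ for every range $R$ that meets
$X_{i+1}$. Call the positions of $X_i\setminus X_{i+1}$ \emph{new}. We find the
maxima within $X_i$ in two steps.
\begin{enumerate}
\item Form the simple directed graph with an arc $x\to\theta(R)$ for each range
$R$ that meets $X_{i+1}$ and each new $x\in R$. Find its $V_i$ wrong arcs by
Lemma~\ref{lem:correct}. We now know the \emph{survivors} of every range $R$,
namely its new positions that lie above all of $R\cap X_{i+1}$.
\item Let $C_i$ be the number of pairs that are survivors of a common range.
Compare all these pairs by Theorem~\ref{thm:gkks}.
\end{enumerate}
The maximum of a non-empty $R\cap X_i$ is its largest survivor, or $\theta(R)$
if it has none.

Fix $X_i$. Call a pair $x,y\in X_i$ with $A(x)>A(y)$ \emph{exposed} if some
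range contains both and has no position of $X_{i+1}\setminus\{x,y\}$ above $y$.
This event is independent of whether $x$ and $y$ themselves are kept. An
exposed pair is:
\begin{itemize}
\item a wrong arc, if only $y$ is kept;
\item one of the $C_i$ pairs, if neither is kept;
\item a winner and one of its runners-up for the ranges restricted to
$X_{i+1}$, if both are kept.
\end{itemize}
Conversely, every pair of one of these three kinds is exposed. So the three
kinds have the same expected number.

Pairs of the third kind remain winners and runners-up for the original ranges
if we lower all values outside $X_{i+1}$ below those inside. There are thus at
most $P$ of them, and $\Ex V_i=\Ex C_i\le P$.

The function $(a,b)\mapsto a\log(2+b/a)$ is concave and increasing, and
$\Ex|X_i|=n/2^i$. Level $i$ therefore has expected cost
$O(2^{-i}n\log(2+2^{i}P/n))$. The sum over $i$ is $O(n\log(2+P/n))$.
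\qed
\end{proof}

The cost is $O(n+\Eff)$ whenever $\log(2+P/n)=O(1+W/n)$, by
Theorem~\ref{thm:main}. It is therefore optimal for the families in
Corollaries~\ref{cor:orderings} and~\ref{cor:points}, under the hypothesis of
the former and on average over the points in the latter. It is also optimal for
the rectangles of a matrix, by the lower bound of~\cite{BDR}.

\section{Conclusions and Open Problems}

We have determined the effective entropy of range maximum queries for every
family of ranges, in the worst case and on random inputs. In both settings the
estimate is exact to first order when the entropy is superlinear, and one
encoding attains it. On random inputs the entropy is also the number of
comparisons needed, up to $O(n)$.

We have not proved the corresponding statement for worst-case inputs.
Theorem~\ref{thm:worstalg} depends on the arithmetic mean of the numbers
$w_A(x)$, whereas the entropy depends on their geometric mean. Do $O(n+\Eff)$
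comparisons always suffice? Also, our encoding is decoded as a whole, in
polynomial time. It would be good to know for which families $O(n+\Eff)$ bits
are compatible with fast queries.

\end{document}
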